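\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{$\U(1)$-invariant special Lagrangian 3-folds:\\
a short proof of the classification of singular points}
\author{Claude}
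\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\label{s1}

A special Lagrangian 3-fold (SL 3-fold) in $\C^3$ is a real 3-dimensional submanifold calibrated by $\Re(\dd z_1\wedge\dd z_2\wedge\dd z_3)$, in the sense of Harvey and Lawson \cite{HL}. The singularities of SL 3-folds are a central difficulty in the SYZ picture of Mirror Symmetry \cite{Jsyz}. In three papers \cite{J1,J2,J3}, surveyed in \cite{Jsur}, Joyce analysed them for SL 3-folds invariant under the $\U(1)$-action $(z_1,z_2,z_3)\mapsto(e^{i\theta}z_1,e^{-i\theta}z_2,z_3)$.

Given $a\in\R$ and continuous functions $u,v$ on a region $\Om$ of the plane, put
\begin{equation}
\begin{split}
N=\bigl\{(z_1,z_2,z_3):\ &z_1z_2=v(x,y)+iy,\quad z_3=x+iu(x,y),\\
&|z_1|^2-|z_2|^2=2a,\quad (x,y)\in\Om\bigr\}.
\end{split}
\label{eN}
\end{equation}
By \cite[Prop.~4.1]{J1}, $N$ is special Lagrangian when $u,v$ satisfy the nonlinear Cauchy--Riemann equations
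\begin{equation}
u_x=v_y,\qquad v_x=-2\rho\,u_y,\qquad\text{where }\rho=(v^2+y^2+a^2)^{1/2}.
\label{eCR}
\end{equation}
These are elliptic if $a\ne0$. If $a=0$ they degenerate at the points $(x,0)$ with $v(x,0)=0$. Such points are called \emph{singular}, and they correspond to the singular points of $N$. The \emph{singular solutions} of \eqref{eCR} are continuous limits of solutions as $a\to0$; see Definition \ref{dsol}.

Our purpose is to give a short proof of the main results of \cite{J3}, which are as follows.
\begin{itemize}
\item[(A)] The difference of two distinct singular solutions has isolated zeroes of positive multiplicity, and these can be counted from boundary data \cite[Cor.~6.17, Th.s 6.18, 6.19, 6.21]{J3}.
\item[(B)] Unless a singular solution is symmetric under reflection in the $x$-axis, its singular points are isolated. Each has a multiplicity $n\ge1$, and for given $n$ one of two types \cite[Th.~8.2, Prop.~8.4]{J3}.
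\item[(C)] Every multiplicity and type occurs \cite[Th.~9.9, Cor.~9.10]{J3}.
\item[(D)] Suitable 3-parameter families of boundary data give special Lagrangian fibrations of open sets in $\C^3$ \cite[Th.~7.2]{J3}.
\end{itemize}

The difficulty lies in (A). Joyce's proof, the only earlier one we know, treats $N$ as a rectifiable current and determines its tangent cones, using the description of invariant SL cones in \cite{Jsym,Has}. When $v$ vanishes on an interval of the $x$-axis, a Lipschitz estimate and the regularity theorem for points of density one show that $N$ splits into two smooth pieces. A theorem of Bryant \cite{Br} then identifies these pieces. Positivity of multiplicities needs in addition an auxiliary solution of a singular Dirichlet problem from \cite{J2}, and tangent cones once more.

We prove (A) and (B) with none of these tools, by two observations. First, suppose $v$ vanishes on an interval of the $x$-axis. Setting $v=y\sinh h$ and $y=\frac12|\xi|^2$ with $\xi\in\R^4$ turns the equation for $v$ into
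\[
h_{xx}+\Delta_\xi\sinh h=0\qquad\text{in }\R^5.
\]
An explicit barrier shows that $h$ is bounded. The equation is then uniformly elliptic, so $h$ is real analytic, and unique continuation follows from its Taylor series. Second, at a zero of multiplicity $0$, one of the two functions $v$ would lie above all small horizontal translates of the other. Comparison with affine functions of $y$ rules this out.

For (C) and (D) we use, as Joyce does, the Dirichlet problem of \cite{J1,J2} and a count of zeroes for $a\ne0$ from \cite{J1}. One application of the Borsuk--Ulam theorem replaces the induction of \cite[\S9]{J3}, and (D) reduces to invariance of domain. No result of \cite{J3} is assumed. Some supplementary statements of \cite{J3} are not reproved; they are listed in \S\ref{s83}.

Much of the framework is Joyce's: winding numbers, approximation by $a\ne0$, translating $x$ and $u$, comparing a solution with its reflection, and trigonometric boundary data. The recursion in \S\ref{s43} is the counterpart of Bryant's power series. Passing to $\R^5$ is a classical device for Stokes stream functions; see Weinstein \cite{We}, Ni \cite{Ni}, and Amick and Fraenkel \cite{AF}. In related recent work, Beard \cite{Be} extends \eqref{eCR} and its nonsingular theory to higher dimensions, and Ye \cite{Ye} constructs isolated singularities with cylindrical tangent cones in $\C^m$ for $m\ge4$.

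Sections \ref{s2} and \ref{s3} collect the facts we quote. The new argument begins in \S\ref{s4} with unique continuation, and \S\ref{s5} completes the proof of (A). We deduce (D) in \S\ref{s6}, (B) in \S\ref{s7}, and (C) in \S\ref{s8}.

\section{Background from analysis and topology}
\label{s2}

We need the weak maximum principle \cite[Th.~3.1]{GT} and the following standard regularity theorem.

\begin{thm}
Let $G\subset\R^m$ be open, and let $A$ be a real analytic map from $\R$ to the positive definite symmetric $m\times m$ matrices. Then every bounded weak solution $H\in W^{1,2}_{\rm loc}(G)$ of $\dv(A(H)\nabla H)=0$ agrees almost everywhere with a real analytic function.
\label{treg}
\end{thm}

Here $H$ is H\"older continuous by the De Giorgi--Nash theorem \cite[Th.~8.22]{GT}. It is then $C^{1,\alpha}$ and $C^\infty$ by Schauder theory \cite[\S8.11, Ch.~6]{GT}, and real analytic by \cite{Mo}.

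A \emph{domain} is a compact region $S\subset\R^2$ bounded by a smooth simple closed curve. It is \emph{strictly convex} if it is convex and $\pd S$ has nowhere vanishing curvature. A subset of $\R^2$ is \emph{symmetric} if it is preserved by $(x,y)\mapsto(x,-y)$.

If $W:S\to\R^2$ is continuous and nonzero on $\pd S$, we write $\deg(W,S)$ for its winding number about $0$ along $\pd S$. This is unchanged by uniformly small perturbations of $W$. The \emph{multiplicity} of an isolated zero $p$ is $\deg(W,D)$ for a small disc $D$ centred at $p$. If $W$ has finitely many zeroes in $S$, their multiplicities sum to $\deg(W,S)$.

We also use \emph{invariance of domain}, that a continuous injection from an open subset of $\R^m$ to $\R^m$ is an open map, and the \emph{Borsuk--Ulam theorem}, that a continuous odd map $\mathcal S^m\to\R^m$ has a zero \cite[\S2.B]{Ha}.

\section{Review of material from \cite{J1} and \cite{J2}}
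\label{s3}

\subsection{Solutions and singular solutions}

Throughout, $\Om$ is a connected open subset of $\R^2$. For $a\ne0$, all $C^1$ solutions of \eqref{eCR} are real analytic \cite[Prop.~4.3]{J1}.

\begin{dfn}
A pair $(u,v)$ of continuous functions on $\Om$ is a \emph{singular solution} if
\begin{itemize}
\item[(i)] away from the singular points, $u,v$ are real analytic and satisfy \eqref{eCR} with $a=0$; and
\item[(ii)] for $a\in(0,1]$ there are $C^1$ solutions $(u_a,v_a)$ of \eqref{eCR} on $\Om$ which converge to $(u,v)$ locally uniformly as $a\to0$.
\end{itemize}
A singular solution on a domain $S$ is a continuous pair on $S$ which is a singular solution on $S^\circ$.
\label{dsol}
\end{dfn}

These conditions are part of \cite[Def.~4.20]{J3}, so our results apply to all singular solutions in Joyce's sense. Eliminating $u$ from \eqref{eCR} gives
\begin{equation}
(\rho^{-1}v_x)_x+2v_{yy}=0\qquad\text{wherever }\rho\ne0.
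\label{ev}
\end{equation}
For each $a$, equation \eqref{eCR} is preserved when $(u,v)$ is replaced by $(-u,-v)$, by a translate $(u(x+t,y)+s,\,v(x+t,y))$, or by the \emph{reflection}
\[
u'(x,y)=u(x,-y),\qquad v'(x,y)=-v(x,-y).
\]
So these operations also take singular solutions to singular solutions.

\subsection{Nonsingular zeroes}

Given two solutions with the same $a$, or two singular solutions, we write
\[
W=(U,V)=(u,v)-(\hat u,\hat v).
\]
A zero of $W$ is \emph{nonsingular} if $\rho\ne0$ there. The next lemma is \cite[Prop.~6.5]{J1}. We include the proof, as we need it for $a=0$ too.

\begin{lem}
Let $p$ be a nonsingular zero of\/ $W$. Then either $W\equiv0$ near $p$, or $p$ is an isolated zero of positive multiplicity.
\label{lns}
\end{lem}

\begin{proof}
Near $p=(b,c)$ the map $W$ is real analytic, with $U_x=V_y$ and $V_x+2\rho U_y=2(\hat\rho-\rho)\hat u_y=O(|V|)$. Suppose $W\not\equiv0$ near $p$, and let $(U_k,V_k)$ be the first nonzero homogeneous term of its Taylor series, of degree $k\ge1$. With $\la=(2\rho(p))^{1/2}$ we get $\pd_xU_k=\pd_yV_k$ and $\pd_xV_k=-\la^2\pd_yU_k$. Thus $\la U_k+iV_k$ is holomorphic in $\zeta=\la(x-b)+i(y-c)$, and $\la U+iV=C\zeta^k+O(|\zeta|^{k+1})$ with $C\ne0$. So $p$ is isolated, with multiplicity $k$.
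\end{proof}

When $a\ne0$ all zeroes are nonsingular and $W$ is real analytic on $\Om$. Hence:

\begin{cor}
Let $a\ne0$, and let $D\subset\Om$ be a closed disc with $W\ne0$ on $\pd D$. Then $W$ has finitely many zeroes in $D$. Their multiplicities are positive, with sum $\deg(W,D)$.
\label{cns}
\end{cor}

\subsection{The Dirichlet problem}

The following two theorems are not used before \S\ref{s53}. In both, $S$ is a strictly convex symmetric domain and $\alpha\in(0,1)$. The first combines \cite[Th.~7.6]{J1} and \cite[Th.s 7.1, 7.2]{J2}, and the second is \cite[Th.~7.11]{J1}.

\begin{thm}
There is a continuous map $C^{3,\alpha}(\pd S)\times\R\to C^1(S)$, written $(\phi,a)\mapsto f$, with the following properties. We have $f|_{\pd S}=\phi$. If $a\ne0$, then $f$ is the unique function in $C^{3,\alpha}(S)$ with these boundary values for which $(u,v)=(f_y,f_x)$ satisfies \eqref{eCR}. If $a=0$, then $(f_y,f_x)$ is a singular solution.
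\label{tdir}
\end{thm}

We denote this pair $(f_y,f_x)$ by $Z_{\phi,a}$.

\begin{thm}
Let $a\ne0$ and $\phi,\hat\phi\in C^{3,\alpha}(\pd S)$. If $\phi-\hat\phi$ has exactly $l$ local maxima and $l$ local minima, then $Z_{\phi,a}-Z_{\hat\phi,a}$ has at most $l-1$ zeroes in $S^\circ$, counted with multiplicity.
\label{tcount0}
\end{thm}

\section{Solutions that are singular along an interval}
\label{s4}

In \S\ref{s41} and \S\ref{s42}, $(u,v)$ is a singular solution on $\Om\supset[-\de,\de]^2$, and $v(x,0)=0$ for $|x|\le\de$.

\subsection{A barrier}
\label{s41}

\begin{prop}
There is $C>0$ with $|v(x,y)|\le Cy$ for $|x|\le\de/2$ and $0\le y\le\de$.
\label{pbar}
\end{prop}

\begin{proof}
Put $R=[-\de,\de]\times[0,\de]$ and $k=\pi/(2\de)$. For $\ep>0$ define
\[
\sigma(y)=\ep+y(2\de-y),\qquad \la=\max_R\frac{v(x,y)\cos^2kx}{\sigma(y)}.
\]
We claim that $\la\le\la_0:=\max\bigl(\de^{-2}\max_R|v|,\ \tfrac32k^2\bigr)$.

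Suppose not. The quotient vanishes on the bottom and sides of $R$, and is at most $\la_0$ on the top. So its maximum is attained at an interior point $q$. The function $g=\la\sigma(y)\sec^2kx$ then touches $v$ from above at $q$. At $q$ we therefore have $0<v=g\le\rho$ and
\[
v_{xx}\le g_{xx}=k^2(6\sec^2kx-4)\,g\le6k^2\rho\sec^2kx,\qquad v_{yy}\le g_{yy}=-2\la\sec^2kx.
\]
Expanding \eqref{ev} at $q$ gives
\[
0=\frac{v_{xx}}{\rho}-\frac{v\,v_x^2}{\rho^3}+2v_{yy}\le(6k^2-4\la)\sec^2kx<0,
\]
which proves the claim.

Letting $\ep\to0$ gives $v\cos^2kx\le2\de\la_0y$ on $R$, and $\cos^2kx\ge\frac12$ for $|x|\le\de/2$. The same argument applies to $-v$.
\end{proof}

\subsection{Lifting to $\R^5$}
\label{s42}

For $y>0$ define $h=\arsinh(v/y)$. Then $h_x=v_x/\rho$, so \eqref{ev} and the second equation of \eqref{eCR} become
\begin{equation}
h_{xx}+2(y\sinh h)_{yy}=0,\qquad u_y=-\tfrac12h_x.
\label{eh}
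\end{equation}

\begin{prop}
Near $(0,0)$, the function $h$ is the restriction to $y>0$ of a convergent power series in $x,y$.
\label{pan}
\end{prop}

\begin{proof}
Let $G=\{(x,\xi)\in\R\times\R^4:|x|<\de/2,\ |\xi|^2<2\de\}$, and let $L$ be the line $\xi=0$. The function $H(x,\xi)=h(x,\frac12|\xi|^2)$ is smooth on $G\setminus L$, and bounded by Proposition \ref{pbar}. For any function $w$ of $y=\frac12|\xi|^2$ we have $\Delta_\xi w=2yw_{yy}+4w_y=2(yw)_{yy}$. So \eqref{eh} gives $H_{xx}+\Delta_\xi\sinh H=0$ on $G\setminus L$, that is,
\begin{equation}
\dv(A\nabla H)=0,\qquad A=\diag(1,\cosh H,\cosh H,\cosh H,\cosh H).
\label{eH}
\end{equation}
The eigenvalues of $A$ lie in a bounded interval $[1,\Lambda]$.

We remove $L$ by the usual cutoff argument, as in \cite{Se}. Choose smooth functions $\chi_r(\xi)\in[0,1]$, equal to $0$ for $|\xi|\le r$ and to $1$ for $|\xi|\ge2r$, with $|\nabla\chi_r|\le2/r$. As $\xi\in\R^4$, we have $\int_G|\nabla\chi_r|^2=O(r^2)$. Let $\eta\in C_c^\infty(G)$ and $\zeta=\eta\chi_r$. Testing \eqref{eH} against $\zeta^2H$ and using the Cauchy--Schwarz inequality gives
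\[
\int_G\zeta^2|\nabla H|^2\le4\Lambda\int_GH^2|\nabla\zeta|^2.
\]
The right hand side stays bounded as $r\to0$, so $\nabla H$ is locally square integrable on $G$. Hence $\chi_rH\to H$ and $\nabla(\chi_rH)\to\nabla H$ in $L^2_{\rm loc}(G)$, and $H\in W^{1,2}_{\rm loc}(G)$. Letting $r\to0$ in $\int_G\langle A\nabla H,\nabla(\eta\chi_r)\rangle=0$ shows that \eqref{eH} holds weakly on all of $G$.

By Theorem \ref{treg}, $H$ extends to a real analytic function on $G$. Since $H(x,(t,0,0,0))$ is even in $t$, its Taylor series at the origin is a convergent power series in $x$ and $y=\frac12t^2$.
\end{proof}

\subsection{Unique continuation}
\label{s43}

\begin{thm}
Let $W$ be the difference of two singular solutions on $\Om$. If\/ $W$ vanishes on an open interval $I$ of the $x$-axis, or on a nonempty open set, then $W\equiv0$.
\label{tuc}
\end{thm}

\begin{proof}
We first show that if $W=0$ on $I$, then $W\equiv0$ near some point of $I$. If $I$ contains a nonsingular zero, this follows from Lemma \ref{lns}. Otherwise $v=\hat v=0$ on $I$, and we may translate so that $(0,0)\in I$. By Proposition \ref{pan}, near $(0,0)$ we can write
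\[
h=\sum_{j\ge0}h_j(x)y^j,\qquad\sinh h=\sum_{j\ge0}w_j(x)y^j,
\]
and $v=y\sinh h$ for $y\ge0$. Integrate $u_x=v_y$ in $x$ and let $y\to0_+$ to find $w_0$, and then take the coefficient of $y^j$ in \eqref{eh}. This gives
\[
w_0=\frac{\dd}{\dd x}u(x,0),\qquad 2(j+1)(j+2)\,w_{j+1}=-\frac{\dd^2h_j}{\dd x^2}.
\]
As $h_j$ is determined by $w_0,\ldots,w_j$, the function $u(x,0)$ determines every $w_j$. So it determines $h$ and $v$, and then $u$ by \eqref{eh}, near $(0,0)$ in $y\ge0$. The same holds for $(\hat u,\hat v)$, so $W=0$ there. Applying this to the reflections of the two solutions gives $W=0$ near $(0,0)$ in $y\le0$.

Thus under either hypothesis the interior $\Om_0$ of the zero set of $W$ is nonempty. Let $p\in\Om$ lie in its closure. If $p$ is off the $x$-axis, then $p\in\Om_0$ by analyticity. Otherwise take an open disc $B\subset\Om$ centred at $p$. The $x$-axis cuts $B$ into two open halves, and $W$ is real analytic on each. One half meets $\Om_0$, so $W$ vanishes on that half and on the diameter. By the first part the other half also meets $\Om_0$, so $W=0$ on $B$. Hence $\Om_0$ is closed in $\Om$, and $\Om_0=\Om$.
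\end{proof}

If $v=0$ on $I$, then $(u,v)$ and its reflection agree on $I$. Applying the theorem in small discs centred on $I$, we obtain:

\begin{cor}
If $(u,v)$ is a singular solution with $v=0$ on an open interval $I$ of the $x$-axis, then $(u,v)=(u',v')$ near $I$. In particular, $v$ is odd in $y$ near $I$.
\label{codd}
\end{cor}

\section{Counting zeroes with multiplicity}
\label{s5}

In \S\ref{s51} and \S\ref{s52}, $W=(u,v)-(\hat u,\hat v)$ is the difference of two singular solutions on $\Om$. A closed disc $D\subset\Om$ is called \emph{admissible} if $W\ne0$ on $\pd D$.

\subsection{Two lemmas}
\label{s51}

\begin{lem}
Let $D$ be admissible.
\begin{itemize}
\item[{\rm(a)}] $\deg(W,D)\ge0$. If $D_1,\ldots,D_m\subset D$ are disjoint admissible discs, then $\deg(W,D)\ge\sum_j\deg(W,D_j)$.
\item[{\rm(b)}] If $D$ contains a nonsingular zero of\/ $W$, then $\deg(W,D)>0$.
\end{itemize}
\label{ldeg}
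\end{lem}

\begin{proof}
For small $a>0$, replacing $W$ by $(u_a,v_a)-(\hat u_a,\hat v_a)$ changes none of the degrees in (a). So (a) follows from Corollary \ref{cns}. In (b), the zero is isolated with positive multiplicity, by Theorem \ref{tuc} and Lemma \ref{lns}. Apply (a) with $D_1$ a small disc about it.
\end{proof}

\begin{lem}
Let $J=[b-\de,b+\de]$ with $J\times\{0\}\subset\Om$. Suppose $v(b,0)=0$ and $v(x,0)\ge0$ for all $x\in J$. Then $m(y)=\min_{x\in J}v(x,y)$ satisfies
\[
m(\ep)+m(-\ep)\le0\qquad\text{for all small }\ep>0.
\]
\label{lconc}
\end{lem}

\begin{proof}
If $v(x,0)$ vanishes on an open subinterval of $J$, pick $x_0$ in it. By Corollary \ref{codd}, $m(\ep)+m(-\ep)\le v(x_0,\ep)+v(x_0,-\ep)=0$ for small $\ep$.

Otherwise there are $x_1<b<x_2$ in $J$ with $v(x_1,0)>0$ and $v(x_2,0)>0$. Let $R=[x_1,x_2]\times[-\ep,\ep]$, and let $\ell(y)$ be the affine function with $\ell(\pm\ep)=m(\pm\ep)$. Then $v\ge\ell$ on the top and bottom of $R$. Since $m$ is continuous and $m(0)=0$, we also have $v\ge\ell$ on the sides of $R$ when $\ep$ is small.

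For $a>0$, equation \eqref{ev} shows that $w=v_a-\ell$ satisfies the linear elliptic equation $(\rho_a^{-1}w_x)_x+2w_{yy}=0$, where $\rho_a=(v_a^2+y^2+a^2)^{1/2}$. So the minimum of $v_a-\ell$ over $R$ is attained on $\pd R$. Letting $a\to0$ gives $v\ge\ell$ on $R$. In particular $0=v(b,0)\ge\ell(0)=\frac12(m(\ep)+m(-\ep))$.
\end{proof}

\subsection{Zeroes are isolated and have positive multiplicity}
\label{s52}

\begin{prop}
If an admissible disc $D$ contains a zero $p$ of\/ $W$, then $\deg(W,D)>0$.
\label{ppos}
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{ldeg}, $\deg(W,D)=0$ and $p=(b,0)$ with $v(p)=\hat v(p)=0$. Write $(u_0,v_0)=(u,v)$ and $(\hat u_0,\hat v_0)=(\hat u,\hat v)$, and set
\[
W_a^{s,t}(x,y)=\bigl(u_a(x+t,y)+s-\hat u_a(x,y),\ v_a(x+t,y)-\hat v_a(x,y)\bigr).
\]
Choose $\eta>0$ such that for $0\le a\le\eta$ and $|s|,|t|\le\eta$, this map is defined near $D$, is nonzero on $\pd D$, and has degree $0$. It is a difference of two solutions. So it has no zeroes in $D$ if $a>0$, by Corollary \ref{cns}, and none in $D$ off the $x$-axis if $a=0$, by Lemma \ref{ldeg}(b).

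Choose $\de\le\eta/2$ such that, with $J=[b-\de,b+\de]$, the square $J\times[-\de,\de]$ lies in $D$, and both $u$ and $\hat u$ are within $\eta/3$ of $u(p)=\hat u(p)$ on it. On the cube $J\times J\times[-\de,\de]$ consider
\[
g_a(x_1,x_2,y)=v_a(x_1,y)-\hat v_a(x_2,y).
\]
If $g_a(x_1,x_2,y)=0$, then $(x_2,y)$ is a zero of $W_a^{s,t}$ for $t=x_1-x_2$ and $s=\hat u_a(x_2,y)-u_a(x_1,y)$. Here $|s|,|t|\le\eta$ when $a\ge0$ is small. Hence $g_a$ has no zeroes for small $a>0$, and $g_0$ has none with $y\ne0$.

As the cube is connected, $g_a$ has constant sign for each small $a>0$. So the limit $g_0$ does not change sign. Exchanging the two solutions if necessary, we may assume $g_0\ge0$, and then $g_0>0$ for $y\ne0$. That is,
\begin{equation}
m(y):=\min_{x\in J}v(x,y)\;>\;\max_{x\in J}\hat v(x,y)=:M(y)\qquad\text{for }0<|y|\le\de.
\label{esep}
\end{equation}
Also $g_0\ge0$ gives $v(x,0)\ge\hat v(p)=0$ and $\hat v(x,0)\le v(p)=0$ for $x\in J$. So Lemma \ref{lconc} applies to both $(u,v)$ and $(-\hat u,-\hat v)$. For small $\ep>0$ it yields
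\[
m(\ep)+m(-\ep)\le0\le M(\ep)+M(-\ep),
\]
which contradicts \eqref{esep}.
\end{proof}

We can now prove the central result.

\begin{thm}
Let $(u,v)\not\equiv(\hat u,\hat v)$ be singular solutions on $\Om$. Then the zeroes of\/ $W=(u,v)-(\hat u,\hat v)$ in $\Om$ are isolated, hence at most countable, and each has positive multiplicity.

If they are singular solutions on a domain $S$, and $W\ne0$ on $\pd S$, then $W$ has finitely many zeroes in $S$, and their multiplicities sum to $\deg(W,S)$.
\label{tmain}
\end{thm}

\begin{proof}
By Theorem \ref{tuc} and Lemma \ref{lns}, the zeroes off the $x$-axis are isolated, and so countable. By Theorem \ref{tuc}, the zeroes on the $x$-axis form a relatively closed, nowhere dense subset of the axis. Thus for any $p\in\Om$, the small radii $r$ for which the circle of radius $r$ about $p$ meets a zero lie in the union of a countable set and a nowhere dense set. So $p$ is the centre of arbitrarily small admissible discs.

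Let $D$ be an admissible disc containing $m$ distinct zeroes. Surround them by disjoint admissible discs $D_1,\ldots,D_m\subset D$. Proposition \ref{ppos} and Lemma \ref{ldeg}(a) give
\[
m\le\sum_{j=1}^m\deg(W,D_j)\le\deg(W,D).
\]
So $D$ contains only finitely many zeroes. Hence all zeroes are isolated, and their multiplicities are positive by Proposition \ref{ppos}. In the last part, the zero set is compact and discrete, so it is finite, and the formula follows from \S\ref{s2}.
\end{proof}

\subsection{Counting from boundary data}
\label{s53}

\begin{thm}
Theorem \ref{tcount0} also holds when $a=0$.
\label{tcount}
\end{thm}

\begin{proof}
Put $W_a=Z_{\phi,a}-Z_{\hat\phi,a}$. As $\phi-\hat\phi$ is not constant, $W_0\not\equiv0$, and Theorem \ref{tmain} applies. Take finitely many zeroes of $W_0$ in $S^\circ$, with multiplicities $k_1,\ldots,k_m$, and small disjoint discs $D_j$ about them. By Theorem \ref{tdir}, $\deg(W_a,D_j)=k_j$ for small $a>0$. So $\sum_jk_j\le l-1$, by Corollary \ref{cns} and Theorem \ref{tcount0}. Since each $k_j\ge1$, this also shows that there are finitely many zeroes.
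\end{proof}

\section{Fibrations by SL 3-folds}
\label{s6}

Let $S$ be a strictly convex symmetric domain, $P\subset\R^3$ an open set, and $\Phi:P\to C^{3,\alpha}(\pd S)$ a continuous map. Assume that $\Phi(a,b,c)-\Phi(a,\tilde b,\tilde c)$ has exactly one local maximum and one local minimum whenever $(a,b,c)$ and $(a,\tilde b,\tilde c)$ are distinct points of $P$. An example is $\Phi(a,b,c)=\phi+bx+cy$. For $q=(a,b,c)\in P$, let $N_q$ be the SL 3-fold \eqref{eN} defined by $Z_{\Phi(q),a}$ over $S^\circ$.

\begin{thm}
The $N_q$ are pairwise disjoint, and their union $X$ is open in $\C^3$. There is a continuous surjection $F:X\to P$ with $F^{-1}(q)=N_q$ for all $q\in P$.
\label{tfib}
\end{thm}

\begin{proof}
Define $\pi:\C^3\to\R^5$ and $\Psi:P\times S^\circ\to\R^5$ by
\begin{align*}
\pi(z_1,z_2,z_3)&=\bigl(\tfrac12(|z_1|^2-|z_2|^2),\ \Re z_3,\ \Im z_1z_2,\ \Im z_3,\ \Re z_1z_2\bigr),\\
\Psi(q,x,y)&=\bigl(a,\ x,\ y,\ Z_{\Phi(q),a}(x,y)\bigr).
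\end{align*}
Then $\pi$ is continuous and surjective, and $N_q=\pi^{-1}(\Psi(\{q\}\times S^\circ))$. The map $\Psi$ is continuous by Theorem \ref{tdir}, and injective by Theorems \ref{tcount0} and \ref{tcount} with $l=1$. By invariance of domain it is a homeomorphism onto an open set $Y\subset\R^5$. So $X=\pi^{-1}(Y)$ is open, and we take $F$ to be the $P$-component of $\Psi^{-1}\circ\pi$.
\end{proof}

\section{Multiplicity and type of singular points}
\label{s7}

Let $(u,v)$ be a singular solution on $\Om$. Near the $x$-axis we can form $(u,v)-(u',v')$, which equals $(0,2v(x,0))$ at $(x,0)$. So its zeroes on the $x$-axis are exactly the singular points. The following definitions are those of \cite[\S8]{J3}.

\begin{dfn}
A singular point $(b,0)$ is \emph{isolated} if it is an isolated zero of $(u,v)-(u',v')$. Its \emph{multiplicity} is then the multiplicity of this zero. It has \emph{increasing}, \emph{decreasing}, \emph{maximum} or \emph{minimum type} according as the signs of $v(b-\ep,0)$ and $v(b+\ep,0)$, for small $\ep>0$, are $(-,+)$, $(+,-)$, $(-,-)$ or $(+,+)$.
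\end{dfn}

\begin{thm}
Let $(u,v)$ be a singular solution on $\Om$, and $I$ a component of the intersection of\/ $\Om$ with the $x$-axis. Then exactly one of the following holds.
\begin{itemize}
\item[{\rm(a)}] $u(x,-y)=u(x,y)$ and $v(x,-y)=-v(x,y)$ near $I$, and every point of $I$ is singular.
\item[{\rm(b)}] The singular points in $I$ are isolated, hence at most countable, and each has multiplicity $n\ge1$. It has increasing or decreasing type if $n$ is odd, and maximum or minimum type if $n$ is even.
\end{itemize}
If\/ $\Om$ is symmetric, then either the identities in {\rm(a)} hold on all of\/ $\Om$, or {\rm(b)} holds for every $I$.
\label{tclass}
\end{thm}

\begin{proof}
Apply Theorem \ref{tmain} to $W=(U,V)=(u,v)-(u',v')$ on the component of $\{(x,y)\in\Om:(x,-y)\in\Om\}$ containing $I$. This component is $\Om$ itself if $\Om$ is symmetric. Only the statement about types remains.

Take a small circle of radius $\ep$ about an isolated singular point $(b,0)$ of multiplicity $n$. As $U$ is odd and $V$ is even in $y$, the argument of $W$ changes by the same amount along the upper and lower semicircles. So it changes by $n\pi$ along the upper one, on which $W$ runs from $(0,2v(b+\ep,0))$ to $(0,2v(b-\ep,0))$. Hence $n$ is odd if and only if $v(b+\ep,0)$ and $v(b-\ep,0)$ have opposite signs.
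\end{proof}

On a symmetric domain $S$, applying Theorems \ref{tmain} and \ref{tcount} to $(u,v)-(u',v')$ bounds the total multiplicity of the singular points. The bound is $\deg((u,v)-(u',v'),S)$ when this is defined, and $l-1$ under the hypotheses of Theorem \ref{tcount}. These are \cite[Th.s 8.6, 8.7]{J3}.

\section{Every multiplicity and type occurs}
\label{s8}

Let $S$ be the closed unit disc, with angular coordinate $\theta$ on $\pd S$. For $\phi\in C^\infty(\pd S)$ write $Z_\phi=Z_{\phi,0}$ and $\phi'(x,y)=-\phi(x,-y)$. Then $Z_{-\phi}=-Z_\phi$, and $Z_{\phi'}$ is the reflection of $Z_\phi$. Indeed, the corresponding statements for $a\ne0$ follow from uniqueness in Theorem \ref{tdir}, and they pass to the limit $a\to0$.

\subsection{Trigonometric boundary data}

Let $T_n\cong\R^{2n}$ be the span of $\cos j\theta$ and $\sin j\theta$ for $1\le j\le n$, with a Euclidean norm $|\cdot|$. The next lemma is a form of \cite[Prop.s 9.2, 9.3]{J3}.

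\begin{lem}
A nonzero $\tau\in T_n$ has at most $2n$ stationary points. Given $\chi\in C^\infty(\pd S)$, there is $K>0$ such that the same holds for $\tau+t\chi$ whenever $\tau\in T_n$, $|\tau|\ge K$ and $|t|\le1$.
\label{ltrig}
\end{lem}

\begin{proof}
For $\tau\ne0$, the function $e^{in\theta}\,\dd\tau/\dd\theta$ is a nonzero polynomial in $e^{i\theta}$ of degree at most $2n$. So $\dd\tau/\dd\theta$ has at most $2n$ zeroes, counted with multiplicity.

If the second statement fails, there are $\tau_k\in T_n$ and $t_k\in[-1,1]$ with $|\tau_k|\to\infty$, such that $(\tau_k+t_k\chi)/|\tau_k|$ has $2n+1$ distinct stationary points. After passing to a subsequence, these functions converge in $C^\infty$ to a nonzero $\tau\in T_n$, and the $2n+1$ points converge too. By Rolle's theorem, a common limit of $r$ of the points is a zero of $\dd\tau/\dd\theta$ of order at least $r$. This gives $2n+1$ zeroes counted with multiplicity, a contradiction.
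\end{proof}

A function on $\pd S$ with at most $2n$ stationary points has $l$ local maxima and $l$ local minima for some $l\le n$. So Theorem \ref{tcount} gives:

\begin{cor}
If $\phi-\hat\phi$ has at most $2n$ stationary points, then $Z_\phi-Z_{\hat\phi}$ has at most $n-1$ zeroes in $S^\circ$, counted with multiplicity.
\label{ctrig}
\end{cor}

\subsection{Construction by the Borsuk--Ulam theorem}

\begin{thm}
Let $n\ge1$, $\psi\in C^\infty(\pd S)$ and $\hat\phi=\sum_{j=1}^n\gamma_j\sin j\theta$, with $\gamma_j\in\R$. Then there is $\tau\in T_n$ such that, for $\phi=\psi+\tau$, each of $Z_\phi-Z_{\hat\phi}$ and $Z_\phi-Z_{\phi'}$ either vanishes identically or has a zero of multiplicity at least $n$ at $(0,0)$.
\label{tex}
\end{thm}

\begin{proof}
Take $K$ from Lemma \ref{ltrig} with $\chi=\psi-\hat\phi$, and set
\[
B=\{(\tau,t)\in T_n\times\R:|\tau|\le K,\ |t|\le1\}.
\]
Radial projection identifies $\pd B$ with $\mathcal S^{2n}$ and commutes with $-1$. For $0<\ep<1/n$ put $p_j=(j\ep,0)$, and define $E:\pd B\to\R^{2n}$ by
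\[
E(\tau,t)=\bigl(Z_{t\psi+\tau}(p_j)-Z_{t\hat\phi}(p_j)\bigr)_{j=1}^n.
\]
This map is continuous and odd, so it has a zero $(\tau_\ep,t)$. Lemma \ref{ltrig} and Corollary \ref{ctrig} exclude $|\tau_\ep|=K$. Thus $t=\pm1$, and by oddness we may take $t=1$.

Put $\phi_\ep=\psi+\tau_\ep$, so that $p_1,\ldots,p_n$ are zeroes of $Z_{\phi_\ep}-Z_{\hat\phi}$. Since $\hat\phi'=\hat\phi$, the second component of $Z_{\hat\phi}$ vanishes on the $x$-axis. Hence the $p_j$ are singular points of $Z_{\phi_\ep}$, and so they are also zeroes of $Z_{\phi_\ep}-Z_{\phi_\ep'}$.

Choose a sequence $\ep\to0$ along which $\tau_\ep\to\tau$, and let $\phi=\psi+\tau$. Let $W$ be either of the two differences in the statement, and $W_\ep$ the same difference formed from $\phi_\ep$. Then $W_\ep\to W$ uniformly, so $W(0,0)=0$. If $W\not\equiv0$, this zero is isolated, and its multiplicity is $\deg(W,D)$ for a small disc $D$ about $(0,0)$. For small $\ep$ in the sequence, $\deg(W,D)=\deg(W_\ep,D)$, and $W_\ep$ has $n$ distinct zeroes in $D$. So $\deg(W,D)\ge n$ by Theorem \ref{tmain}.
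\end{proof}

\begin{thm}
In Theorem \ref{tex} take $\psi=\beta_1\cos(n+1)\theta+\beta_2\sin(n+1)\theta$ with $\beta_1\ne0$. Then for all $\gamma_1,\ldots,\gamma_n$, the only singular point of $Z_\phi$ in $S^\circ$ is $(0,0)$, and it is isolated with multiplicity exactly $n$. For each $n\ge1$, both of the types allowed by Theorem \ref{tclass} occur.
\end{thm}

\begin{proof}
The function $\phi-\phi'$ lies in $T_{n+1}$, and its coefficient of $\cos(n+1)\theta$ is $2\beta_1\ne0$. By Lemma \ref{ltrig} and Corollary \ref{ctrig}, $Z_\phi-Z_{\phi'}$ has at most $n$ zeroes in $S^\circ$, counted with multiplicity. By Theorem \ref{tex}, the zero at $(0,0)$ accounts for all $n$ of them. Finally, $-Z_\phi$ has a singular point at $(0,0)$ of the same multiplicity and the other type.
\end{proof}

\subsection{Discussion}
\label{s83}

This completes the proof of (A)--(D). Two further results of \cite{J3}, which are steps in the original proof, follow quickly from the above.

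In the setting of \S\ref{s42}, Proposition \ref{pan} and \eqref{eh} show that $u$ and $w=\sinh h$ extend analytically from $y>0$ across $y=0$. With $y=|\zeta|^2$ for $\zeta\in\C$, the map
\[
(x,\zeta)\mapsto\bigl(\zeta\sqrt{w+i},\ \bar\zeta\sqrt{w+i},\ x+iu\bigr)
\]
then parametrizes the half $y\ge0$ of $N$ near the axis as a nonsingular real analytic 3-fold. This is the regularity statement of \cite[Th.~6.11]{J3}.

Next, suppose $v<\hat v$ on the boundary of a domain $S$. Then $\deg(W,S)=0$, whatever constant is added to $u$. By Theorem \ref{tmain}, $v-\hat v$ has no zero in $S$, so $v<\hat v$ on $S$. This is \cite[Th.~6.15]{J3}, without its convexity and symmetry hypotheses.

We have not reproved the description of tangent cones in \cite[\S5, Prop.~8.5]{J3}. Nor have we proved that the $\tau$ of Theorem \ref{tex} is unique and determines the $\gamma_j$. That assertion appears in \cite[Th.~9.8]{J3}, with a variant in \cite[Th.~9.11]{J3}, and underlies the codimension count proposed in \cite[\S9.4]{J3}. None of these statements is needed for (A)--(D).

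\begin{thebibliography}{99}

\bibitem{AF} C.J. Amick and L.E. Fraenkel, \emph{The uniqueness of Hill's spherical vortex}, Arch. Rational Mech. Anal. 92 (1986), 91--119.

\bibitem{Be} M.S.L. Beard, \emph{On $\U(1)^{n-2}$-invariant special Lagrangian $n$-folds}, arXiv:2602.19847, 2026.

\bibitem{Br} R.L. Bryant, \emph{$\mathrm{SO}(n)$-invariant special Lagrangian submanifolds of $\C^{n+1}$ with fixed loci}, Chinese Ann. Math. Ser. B 27 (2006), 95--112.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, 2001.

\bibitem{HL} R. Harvey and H.B. Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982), 47--157.

\bibitem{Has} M. Haskins, \emph{Special Lagrangian cones}, Amer. J. Math. 126 (2004), 845--871.

\bibitem{Ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Jsym} D. Joyce, \emph{Special Lagrangian $m$-folds in $\C^m$ with symmetries}, Duke Math. J. 115 (2002), 1--51.

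\bibitem{J1} D. Joyce, \emph{$\U(1)$-invariant special Lagrangian $3$-folds. I. Nonsingular solutions}, Adv. Math. 192 (2005), 35--71. math/0111324.

\bibitem{J2} D. Joyce, \emph{$\U(1)$-invariant special Lagrangian $3$-folds. II. Existence of singular solutions}, Adv. Math. 192 (2005), 72--134. math/0111326.

\bibitem{J3} D. Joyce, \emph{$\U(1)$-invariant special Lagrangian $3$-folds. III. Properties of singular solutions}, Adv. Math. 192 (2005), 135--182. math/0204343.

\bibitem{Jsyz} D. Joyce, \emph{Singularities of special Lagrangian fibrations and the SYZ Conjecture}, Comm. Anal. Geom. 11 (2003), 859--907. math/0011179.

\bibitem{Jsur} D. Joyce, \emph{$\U(1)$-invariant special Lagrangian $3$-folds in $\C^3$ and special Lagrangian fibrations}, Turkish J. Math. 27 (2003), 99--114. math/0206016.

\bibitem{Mo} C.B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. 80 (1958), 198--218.

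\bibitem{Ni} W.-M. Ni, \emph{On the existence of global vortex rings}, J. Analyse Math. 37 (1980), 208--247.

\bibitem{Se} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964), 247--302.

\bibitem{We} A. Weinstein, \emph{Generalized axially symmetric potential theory}, Bull. Amer. Math. Soc. 59 (1953), 20--38.

\bibitem{Ye} G. Ye, \emph{Special Lagrangians with cylindrical tangent cones}, arXiv:2604.21114, 2026.

\end{thebibliography}
\end{document}
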